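\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wid}{wd}

\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\uln}{\underline n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tG}{\widetilde G}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{\Large\bfseries The Waring problem for finite-dimensional
simple Lie algebras}
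\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the Waring problem for the non-classical finite-dimensional simple
Lie algebras over an algebraically closed field of characteristic \(p>3\).
If a Lie polynomial does not vanish identically on such an algebra, then every
element is a sum of three of its values.  The same is true for a classical
algebra whose rank is large in terms of the degree of the polynomial.  This
gives the Lie analogue of Shalev's theorem on words in finite simple groups.
The number three is best possible: for each \(p>3\), one polynomial requires
three summands on all the Zassenhaus algebras.  Hence the analogue of the
two-factor theorem of Larsen, Shalev and Tiep is false.
\end{abstract}

\section{Introduction}

A \emph{Lie polynomial} over a field \(\K\) is an element
\(w=w(X_1,\ldots,X_\nu)\) of a free Lie algebra.  On a Lie algebra \(L\) it has
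the set of values
\[
 w(L)=\{w(a_1,\ldots,a_\nu)\mid a_1,\ldots,a_\nu\in L\},
\]
and it is an \emph{identity} of \(L\) if \(w(L)=\{0\}\).  When \(\K\) is
infinite, \(w(L)\) spans an ideal.  If \(L\) is simple and \(w\) is not an
identity, the values therefore span \(L\).  The \emph{width} \(\wid_w(L)\) is
the least \(N\) such that every element of \(L\) is a sum of \(N\) values.  The
Waring problem asks whether the width is bounded as \(L\) runs through the
simple Lie algebras, and what the best bound is.

The model is the theory of word maps on simple groups.  Borel proved that a
non-trivial word is dominant on every semisimple algebraic group~\cite{Borel},
so that two values suffice over an algebraically closed field.  For finite
simple groups, Liebeck and Shalev bounded the width in terms of the
word~\cite{LS}.  Shalev showed that three values suffice in all sufficiently
large finite simple groups~\cite{Shalev}, and Larsen, Shalev and Tiep reduced
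three to two~\cite{LST}.

Kanel-Belov, Kunyavski\u{\i} and Plotkin proposed the study of \(\wid_w(L)\) as
the counterpart of these theorems.  They observed that no general results were
available beyond the consequences of surjectivity or dominance
\cite[Section~3.1]{KBKP}.  The known general results concern classical
algebras.  Bandman, Gordeev, Kunyavski\u{\i} and Plotkin proved dominance on
Chevalley algebras, with a few exceptions in small characteristic, when \(w\)
is not an identity of \(\mathfrak{sl}_2\)~\cite{BGKP}.  In characteristic zero,
Glazer and Hendel showed that the sum of \(O(d^4)\) independent copies of a
non-zero word map of degree \(d\) is flat~\cite{GH}.  For associative
polynomials on large matrices, Bre\v{s}ar and \v{S}emrl expressed every
traceless matrix through three values~\cite{BS}, and Bre\v{s}ar and
Vol\v{c}i\v{c} through two~\cite{BV}.  A recent survey is~\cite{BM}.

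In characteristic \(p>3\) there are also the simple algebras of Cartan type
and, for \(p=5\), the Melikian algebras.  For these, the commutator has width at
most two, by work of Bois~\cite{Bois} and of Bergman and Nahlus~\cite{BN}; see
\cite[Section~6]{GKP}.  We know of no earlier uniform bound for general
polynomials.  Their automorphism groups preserve a proper subalgebra, and some
infinite families satisfy a common identity, so the methods used for matrices
do not carry over directly.

We determine the optimal bound.  For the non-classical algebras it depends
neither on the polynomial nor on the algebra, and no largeness assumption is
needed.

\begin{theorem}\label{thm:main}
Suppose that \(\K\) is algebraically closed, of characteristic \(0\) or
\(p>3\).  Let \(L\) be a finite-dimensional simple Lie algebra over \(\K\), and
let \(w\) be a Lie polynomial of degree \(d\) which is not an identity of
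\(L\).
\begin{enumerate}
\item[\textup{(i)}]
If \(L\) is not classical, then
\[
 L=w(L)+w(L)+w(L).
\]
\item[\textup{(ii)}]
The same equality holds if \(L\) is classical of rank at least \(r(d)\), where
\(r(d)\) depends only on \(d\).
\item[\textup{(iii)}]
In characteristic \(p>3\), there is a Lie polynomial of degree \(8p-3\) whose
width on the Zassenhaus algebra \(W(1;n)\) is exactly three for every
\(n\geqslant1\).
\end{enumerate}
\end{theorem}

In particular, a given polynomial has width at most three on every simple
algebra of sufficiently large dimension on which it is not an identity.  In
positive characteristic, three cannot be replaced by two in this statement.

The proof uses three values close to \(-y\), \(-y\) and \(2y\), where \(y\) is
a single value of a homogeneous component of \(w\).  Their sum is governed by a
quadratic map which depends only on \(\ad y\), and it is enough that this map
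have one non-singular zero.  The existence of such a zero is an open condition.
It can thus be tested on a graded degeneration of \(L\), in which \(y\) becomes
a partial derivative.  Passage to \(\gr L\) is a familiar device, used for
generating pairs in~\cite{Bois}.  Here \(\gr L\) itself is inadequate, because
it need not be perfect.  We replace it by a perfect central extension of its
simple part.

Part (ii) adapts the argument with prime-sized blocks of generic matrices
from~\cite{BS,BV}; we make no claim of optimality for classical algebras.  The
theorem does not decide whether the commutator has width one in Cartan type.

Throughout, \(\K\) is as in Theorem~\ref{thm:main}, and Lie algebras over
\(\K\) are finite-dimensional unless they are free or are modules over
\(\K[t]\).  Derived algebras are denoted by \(A^{(1)}=[A,A]\),
\(A^{(2)}\), and so on.  Topological terms refer to the Zariski topology.

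Section~\ref{sec:general} contains the three-value criterion, the perfect
degeneration, and a test for graded algebras.  Section~\ref{sec:classical}
deals with classical type, and Section~\ref{sec:zassenhaus} gives the lower
bound.  We apply the test to the four graded Cartan families in
Section~\ref{sec:cartan} and to the Melikian algebras in
Section~\ref{sec:melikian}.  Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:filtered}.

\section{General results on values of Lie polynomials}\label{sec:general}

This section reduces the Waring problem to conditions on a few graded
components.  No classification is used here.

\subsection{Ample derivations}

Call a zero of a polynomial map between vector spaces \emph{regular} if the
differential there is surjective.  We shall use the following standard fact
three times.

\begin{lemma}\label{lem:open}
Let \(P,E,F\) be finite-dimensional vector spaces over \(\K\), and let
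\(\Psi\colon P\times E\to F\) be a polynomial map.  The set of \(c\in P\) for
which \(\Psi(c,\cdot)\) has a regular zero is open.
\end{lemma}

\begin{proof}
Consider the open subscheme of \(\Psi^{-1}(0)\) on which the differential in
the direction of \(E\) is surjective.  By the Jacobian criterion it is smooth
over \(P\), and a smooth morphism has open image.
\end{proof}

We call a derivation \(D\) of a Lie algebra \(\fg\) \emph{ample} if there is
\(u\in\fg\) such that
\begin{equation}\label{eq:ample}
 [u,Du]\in D\fg
 \qquad\text{and}\qquad
 D\fg+[Du,\fg]=\fg .
\end{equation}
An element \(y\) is ample if \(\ad y\) is ample.  The property is unchanged
when \(D\) is multiplied by a non-zero scalar.  Define
\[
 \Phi_D\colon\fg\times\fg\longrightarrow\fg,
 \qquad
 \Phi_D(u,u')=[u,Du]+Du'.
\]
The differential of \(\Phi_D\) at \((u,u')\) sends \((a,b)\) to
\[
 [a,Du]+[u,Da]+Db=2[a,Du]+D([u,a]+b).
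\]
Its image is \(D\fg+[Du,\fg]\).  Hence \emph{\(D\) is ample if and only if
\(\Phi_D\) has a regular zero}.

\begin{proposition}\label{prop:three}
Let \(w\) be a Lie polynomial which is not an identity of a Lie algebra \(L\).
Among the homogeneous components of \(w\) which are not identities of \(L\),
let \(w_e\) be the one of largest degree \(e\).  If some value of \(w_e\) is
ample, then \(L=w(L)+w(L)+w(L)\).
\end{proposition}

\begin{proof}
Let \(y=w_e(a)\) be ample, where \(a\in L^\nu\).  Put
\[
 E(x)=\operatorname{id}+\ad x+\tfrac12(\ad x)^2.
\]
If \(x\in\eps L[\eps]\), the Leibniz rule shows that \(E(x)\) is an
automorphism of \(L\otimes\K[\eps]/(\eps^3)\).  Applying it to each entry of
\(a\), we obtain
\begin{equation}\label{eq:equivariance}
 w_e(E(x)a)\equiv E(x)y\pmod{\eps^3}.
\end{equation}
For \(u,u'\in L\), set
\[
 x_1=\eps u,\qquad x_2=-\eps u,\qquad x_3=-\tfrac12\eps^2u',
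\]
and choose \(c_1,c_2,c_3\in\K\) with \(c_1^e=c_2^e=-1\) and \(c_3^e=2\).  Then
\eqref{eq:equivariance} gives
\[
 \sum_{i=1}^3w_e\bigl(c_iE(x_i)a\bigr)
 \equiv-\eps^2[u,[u,y]]-\eps^2[u',y]
 =\eps^2\Phi_{\ad y}(u,u')\pmod{\eps^3}.
\]

Fix \(z\in L\), and define
\[
 \Psi(\eps,u,u')=\eps^{3e-2}
 \Bigl(\,\sum_{i=1}^3w\bigl(\eps^{-3}c_iE(x_i)a\bigr)-z\Bigr).
\]
The components of \(w\) of degree greater than \(e\) vanish on \(L\).  A
component of degree \(j<e\) contributes a multiple of \(\eps^{3(e-j)-2}\), and
the term containing \(z\) is also divisible by \(\eps\).  Thus \(\Psi\) is a
polynomial map, and \(\Psi(0,\cdot,\cdot)=\Phi_{\ad y}\) has a regular zero.
By Lemma~\ref{lem:open}, \(\Psi\) has a zero with \(\eps\neq0\).  This zero
expresses \(z\) as a sum of three values of \(w\).
\end{proof}

\subsection{Filtered Lie algebras and perfect degenerations}

Let \(G=\bigoplus_{i=-\mu}^{s}G_i\) be a simple graded Lie algebra, where
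\(\mu\geqslant1\) and \(G_{-\mu},G_s\neq0\).  By a \emph{cover} of \(G\) we mean
a perfect graded Lie algebra \(\tG\), with \(\tG_i=0\) for \(i>s\), together
with a graded epimorphism \(\tG\to G\) whose kernel is central.  For example,
\(G\) is a cover of itself.

Write \(\tilde a\) for any lift of \(a\in G\).  The bracket
\([\tilde a,\tilde b]\) does not depend on the lifts, so \(G\) acts on \(\tG\)
by derivations.  We call \(y\in G\) \emph{stably ample} if it acts as an ample
derivation on every cover of \(G\).

A Lie algebra containing an ample element is perfect, by \eqref{eq:ample}.
This is the reason for the following modification of the Rees construction.

\begin{proposition}\label{prop:degeneration}
Let \(L\) be a simple Lie algebra with a Lie filtration
\[
 L=L_{(-\mu)}\supseteq L_{(-\mu+1)}\supseteq\cdots\supseteq L_{(s+2)}=0.
\]
Suppose that the derived series of \(\gr L\) terminates in a simple graded
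algebra \(G\) as above, that \(G_{-\mu}=\gr_{-\mu}L\), and that
\[
 (\dim L-\dim G)^2<\dim G.
\]
Then \(G\) has a cover \(\tG\) with the following property: an element
\(y\in L\) is ample whenever its class \(\bar y\in G_{-\mu}\) acts as an ample
derivation on \(\tG\).
\end{proposition}

\begin{proof}
Extend the filtration to all integers by \(L\) on the left and by \(0\) on the
right, and let
\[
 R=\bigoplus_{i\in\mathbb Z}L_{(i)}t^{-i}\subseteq L[t,t^{-1}].
\]
This is a graded Lie algebra over \(\K[t]\), and \(R/tR=\gr L\).

\smallskip\noindent\textbf{A perfect lattice.}
The intersection \(R'\) of the derived series of \(R\) is a graded ideal and a
\(\K[t]\)-submodule.  Thus \(R'=\bigoplus_iF_it^{-i}\) for a descending chain
of subspaces \(F_i\subseteq L_{(i)}\).  In each degree the derived series
stabilises, so the image of \(R'\) in \(\gr L\) is \(G\).  It follows that
\(\bigcup_iF_i\) is a non-zero ideal of \(L\).  Hence \(F_i=L\) for all
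sufficiently small \(i\), and \(R/R'\) is finite-dimensional.  Therefore the
derived series of \(R\) reaches \(R'\) after finitely many steps, and \(R'\) is
perfect.  As a \(\K[t]\)-module it is free of rank \(\dim L\).

Put \(\tG=R'/tR'=\bigoplus_iF_i/F_{i+1}\).  This perfect graded algebra maps
onto \(G\).  Since \(G_{s+1}=0\), we have \(F_{s+1}\subseteq L_{(s+2)}=0\), so
\(\tG_i=0\) for \(i>s\).

\smallskip\noindent\textbf{The kernel is central.}
The kernel is \(Z=(R'\cap tR)/tR'\), of dimension \(\dim L-\dim G\).  It is
nilpotent, because \(t^jR\subseteq tR'\) for large \(j\).  The centraliser
\(C\) of \(Z\) in \(\tG\) is an ideal of codimension at most \((\dim Z)^2\).
By hypothesis this is smaller than the codimension \(\dim G\) of \(Z\).  Thus
\(C\not\subseteq Z\), and the simplicity of \(G\) gives \(\tG=C+Z\).  The
quotient \(\tG/C\) is now both nilpotent and perfect, so it is zero.  Hence
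\(\tG\) is a cover of \(G\).

\smallskip\noindent\textbf{Lifting ampleness.}
For \(y\in L\), the element \(t^\mu y\) lies in \(R\) and defines a
\(\K[t]\)-linear derivation of the ideal \(R'\).  Its reduction modulo \(t\)
differs from the action of \(\bar y\) by a derivation \(\tG\to Z\).  Such a
derivation kills all brackets and is therefore zero.  For \(c\in\K^\times\),
evaluation at \(t=c\) identifies \(R'/(t-c)R'\) with \(L\) and our derivation
with \(c^\mu\ad y\).  In a \(\K[t]\)-basis of \(R'\), the corresponding maps
\(\Phi\) depend polynomially on \(t\).  If there is a regular zero at \(t=0\),
Lemma~\ref{lem:open} provides one at some \(c\neq0\), and \(y\) is ample.
\end{proof}

\subsection{A test for graded algebras}

Let \(G\) be as in the previous subsection, and assume that \(G_{-1}\)
generates \(G_-=\bigoplus_{i<0}G_i\).  Let \(\ft\subseteq G_0\) be an abelian
subalgebra acting diagonally on \(G\).  We call \(\ft\) \emph{separating} if
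\begin{enumerate}
\item[(T1)] every weight of \(G_{-1}\) has multiplicity one;
\item[(T2)] no weight of \(G_s\) is the negative of a weight of \(G_0\).
\end{enumerate}
Suppose that this is so, and fix \(h\in\ft\) such that (T1) and (T2) also hold
for the eigenvalues of \(\ad h\).  Only finitely many hyperplanes of \(\ft\)
have to be avoided.

For a cover \(\tG\) and \(\chi\in\tG^*\), the form
\(B_\chi(a,b)=\chi([\tilde a,\tilde b])\) is a \(2\)-cocycle on \(G\).  An
element \(x\in G\) annihilates \(\chi\) exactly when \(B_\chi(x,G)=0\).  For any
\(2\)-cocycle \(B\), the cocycle identity shows that
\begin{equation}\label{eq:skew}
 B(x,G)=0\quad\Longrightarrow\quad B([x,a],b)=-B(a,[x,b])
 \qquad(a,b\in G).
\end{equation}

\begin{lemma}\label{lem:no-invariants}
If \(\chi\in\tG^*\) is annihilated by \(G_{-1}\) and by \(h\), then
\(\chi=0\).
\end{lemma}

\begin{proof}
The functional \(\chi\) is annihilated by \(G_-\), so \(B_\chi(G_i,G_s)=0\) for
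\(i<0\).  The same holds for \(i>0\), because \(\tG_{i+s}=0\).  It holds for
\(i=0\) by (T2) and \eqref{eq:skew} with \(x=h\).  Thus \(B_\chi(G,G_s)=0\).

The space \(G_s\) is stable under \(\bigoplus_{i\geqslant0}G_i\).  By the
Poincar\'e--Birkhoff--Witt theorem, the \(G_-\)-submodule which it generates is
an ideal, and hence equals \(G\).  Repeated use of \eqref{eq:skew} with
\(x\in G_-\) now gives \(B_\chi=0\).  Since \(\tG\) is perfect, \(\chi=0\).
\end{proof}

Let \(y\in G\) be a weight vector for \(\ft\), and write \(D\) for its action
on \(G\) or on a cover.  We call a subspace \(U\subseteq G\) \emph{isotropic}
if \(B(u,Du)=0\) for all \(u\in U\) and all \(2\)-cocycles \(B\) satisfying
\(B(y,G)=0\).

\begin{proposition}\label{prop:test}
Let \(G\), \(\ft\) and \(y\) be as above, with \(\ft\) separating.
\begin{enumerate}
\item[\textup{(a)}] If \(D^{2k+1}G=0\), then \(D^kG\) is isotropic.
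\item[\textup{(b)}] If there is an isotropic subspace \(U\) such that
\[
 \ft\subseteq DU\qquad\text{and}\qquad G_{-1}\subseteq D^2U,
\]
then \(y\) is stably ample.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:skew}, \(B(D^ka,D^{k+1}a)=\pm B(a,D^{2k+1}a)=0\).  This proves (a).

For (b), fix a cover \(\tG\).  If \(u\in U\) and \(\chi\) vanishes on \(D\tG\),
then \(\chi([\tilde u,D\tilde u])=B_\chi(u,Du)=0\).  So every such \(\tilde u\)
satisfies the first condition in \eqref{eq:ample}.

Let \(e\in G_{-1}\) be the sum of the vectors in a basis of eigenvectors for
\(\ad h\).  Choose \(u_0,u_1\in U\) with \(Du_0=h\) and \(D^2u_1=e\), and put
\[
 v(t)=D(u_0+tu_1)=h+tDu_1.
\]
Suppose that \(D\tG+v(c)\cdot\tG\neq\tG\) for every \(c\in\K\).  Then the same
is true over \(\K(t)\).  After clearing denominators and dividing by a power of
\(t\), we find \(\chi(t)\in\tG^*[t]\), with \(\chi(0)\neq0\), which is
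annihilated by \(y\) and \(v(t)\).  It is also annihilated by
\[
 [y,v(t)]=[y,h]+te.
\]
Since \([y,h]\in\K y\), it is annihilated by \(e\).  Consequently \(\chi(0)\)
is annihilated by both \(h\) and \(e\).  By (T1), the subalgebra generated by
these two elements contains \(G_{-1}\).  This contradicts
Lemma~\ref{lem:no-invariants}.  Hence a lift of \(u_0+cu_1\) satisfies both
conditions in \eqref{eq:ample} for some \(c\).
\end{proof}

\section{Classical type}\label{sec:classical}

A classical simple Lie algebra is a Chevalley algebra modulo its centre; the
exceptional root systems are included.  We denote its Chevalley generators by
\(e_\alpha\) and \(h_\alpha\), and the span of the \(h_\alpha\) by \(H\).

\begin{lemma}\label{lem:regular}
If no root vanishes on \(y\in H\), then \(y\) is ample.
\end{lemma}

\begin{proof}
For \(D=\ad y\), the image of \(D\) is the sum of the root spaces.  Let \(u\)
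be the sum of the \(e_\alpha\) over the simple roots.  Then \([u,Du]\) is a sum
of positive root vectors.  Moreover,
\([Du,e_{-\alpha}]=\alpha(y)h_\alpha\) for each simple root \(\alpha\), and
these elements span \(H\).
\end{proof}

\begin{theorem}\label{thm:classical}
For each \(d\) there is an integer \(r(d)\) such that every non-zero Lie
polynomial of degree \(d\) has width at most three on every classical simple
Lie algebra of rank at least \(r(d)\).
\end{theorem}

\begin{proof}
Let \(w_d\) be the leading homogeneous component; we may assume that
\(\nu\geqslant2\).  Let \(\ell>d\) be an odd prime different from the
characteristic.  Choose a monomial \(X_{i_1}\cdots X_{i_d}\) occurring in the
associative expansion of \(w_d\).  The substitution
\(X_i=\sum_{j:\,i_j=i}E_{j,j+1}\) places its coefficient in position
\((1,d+1)\).  Thus \(w_d\) is not an identity of \(\mathfrak{sl}_\ell\).

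By Amitsur's theorem, the ring of generic \(\ell\times\ell\) matrices has a
central quotient ring which is a division algebra of degree \(\ell\)
\cite[Section~3.2]{Rowen}.  Evaluate \(w_d\) at the traceless parts of the
generic matrices.  The result is a non-zero traceless element of this division
algebra, so it is not central.  Since \(\ell\) is prime, its characteristic
polynomial \(P(T)\) is irreducible over the centre.  It is separable, because
\(\ell\neq0\) in \(\K\).  It is also prime to \(P(-T)\), since otherwise
\(P(-T)=-P(T)\) and \(T\) would divide \(P\).  By specialisation, \(w_d\) has a
value in \(\mathfrak{sl}_\ell(\K)\) whose eigenvalues, together with their
negatives, are \(2\ell\) distinct scalars.

Take two such primes \(\ell_1,\ell_2\) among the first three odd primes greater
than \(d\), and let \(r(d)\) be the product of these three.  Every
\(n\geqslant r(d)\) is a sum of copies of \(\ell_1\) and \(\ell_2\).  Scalar
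multiples of values of \(w_d\) are values.  Using block-diagonal substitutions,
scaling the blocks and conjugating, we obtain a value
\[
 y=\operatorname{diag}(\lambda_1,\ldots,\lambda_n)\in\mathfrak{sl}_n(\K)
\]
for which the \(2n\) scalars \(\pm\lambda_i\) are distinct.

A classical algebra \(L\) of rank at least \(r(d)\) has type \(A_{n-1}\),
\(B_n\), \(C_n\) or \(D_n\), with \(n\geqslant r(d)\).  The standard
homomorphism \(\mathfrak{sl}_n\to L\) takes \(y\) to an element of \(H\) on
which the roots have values among \(\pm\lambda_i\pm\lambda_j\) (\(i\neq j\)),
\(\pm\lambda_i\) and \(\pm2\lambda_i\).  None of these is zero.
Lemma~\ref{lem:regular} and Proposition~\ref{prop:three} finish the proof.
\end{proof}

For the remainder of the paper, the characteristic is \(p>3\).

\section{The Zassenhaus algebras}\label{sec:zassenhaus}

We now show that two values need not suffice.  Let \(q=p^n\).  The
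divided-power algebra \(\OO(1;n)\) has basis \(x^{(0)}=1,x^{(1)},\ldots,x^{(q-1)}\),
with \(x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)}\) and
\(\partial x^{(a)}=x^{(a-1)}\); symbols outside this range are zero.  Write
\(f'=\partial f\).  Let \(f(0)\) and \(\int f\) be the coefficients of \(1\) and
of \(x^{(q-1)}\) in \(f\).  Then
\begin{equation}\label{eq:divided}
 f^p=f(0)^p
 \qquad\text{and}\qquad
 \textstyle\int f'=0 .
\end{equation}
The bracket of \(W(1;n)=\OO(1;n)\partial\) is
\([f\partial,g\partial]=(fg'-f'g)\partial\).

Consider the operator
\[
 S=\sum_{\sigma\in\mathfrak S_3}\sgn(\sigma)\,
   \ad X_{\sigma(1)}\ad X_{\sigma(2)}\ad X_{\sigma(3)} .
\]
On vector fields in one variable it acts as multiplication by a Wronskian.
This well-known fact is basic in Razmyslov's work~\cite{Razmyslov}, and we
recall its proof below.  Define
\[
 \omega_p=[\ad X_4,S]^{\,2p-1}(X_4).
\]
This Lie polynomial is homogeneous of degree \(8p-3\) and does not depend
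on~\(n\).

\begin{proposition}\label{prop:lower}
For every \(n\geqslant1\), the polynomial \(\omega_p\) is not an identity of
\(W(1;n)\), and \(x^{(q-1)}\partial\) is not a sum of two of its values.
\end{proposition}

\begin{proof}
Substitute \(X_i=f_i\partial\).  In \(S(g\partial)\), the coefficient of the
\(j\)-th derivative of \(g\) is an alternating trilinear differential
polynomial in \(f_1,f_2,f_3\), with integer coefficients and with \(3-j\)
derivatives in each term.  A non-zero alternating expression needs at least
\(0+1+2\) derivatives.  Hence \(S\) is multiplication by an integer multiple of
the Wronskian.  Evaluation over \(\mathbb Q\) at
\((f_1,f_2,f_3)=(1,x,x^2/2)\) and \(g=1\) shows that the multiplier is
\[
 \varphi=-2\det\bigl(\partial^{\,i-1}f_j\bigr)_{1\leqslant i,j\leqslant3}.
\]
It follows that \([\ad X_4,S]\) is multiplication by \(f_4\varphi'\).  The value
of \(\omega_p\) is therefore \(g\partial\), where
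\[
 g=f_4^{2p}(\varphi')^{2p-1}.
\]
The choice \((f_1,f_2,f_3,f_4)=(1,x^{(1)},x^{(3)},1)\) gives \(\varphi'=-2\)
and \(g\neq0\).

Suppose that \(g\neq0\).  By \eqref{eq:divided}, both \(f_4(0)\) and
\(\varphi'(0)\) are non-zero, and \(g\varphi'\) is a non-zero scalar.  Thus
\(g\) is invertible and \(\int g^{-1}=0\).

Now let \(x^{(q-1)}=g_1+g_2\), where \(g_1\partial\) and \(g_2\partial\) are
values.  Since \(x^{(q-1)}\) is neither zero nor invertible, both \(g_i\) are
non-zero.  Then
\[
 0=\int\bigl(g_1^{-1}+g_2^{-1}\bigr)
  =\int\frac{x^{(q-1)}}{g_1g_2}
  =\frac1{g_1(0)g_2(0)},
\]
which is absurd.
\end{proof}

\begin{remark}
The image of a dominant word map contains a dense open set \(\Omega\), and
\(\Omega+\Omega\) is the whole algebra.  Hence \(\omega_p\) is not dominant on
any \(W(1;n)\).  Theorem~\ref{thm:main}(i) therefore cannot be obtained from an
analogue of Borel's theorem, even for algebras of large dimension.
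\end{remark}

\section{Graded Cartan-type algebras}\label{sec:cartan}

In each of the four families we exhibit a stably ample element of lowest
degree.  The realisations, gradings and bases quoted below are those of
\cite[Section~4.2]{StradeI}; all the algebras in question are simple.

Let \(\OO=\OO(m;\uln)\) be the tensor product of the algebras \(\OO(1;n_i)\) in
variables \(x_1,\ldots,x_m\), with partial derivatives \(\partial_i\).  Its
monomials are \(x^{(\alpha)}\), where
\(0\leqslant\alpha_i\leqslant\tau_i=p^{n_i}-1\).  Write
\[
 p^{n_1}=2k+1,\qquad k\geqslant2 .
\]
Then \(\partial_1^{2k+1}=0\), and
\begin{equation}\label{eq:integrate}
 x^{(\alpha)}=\partial_1^{\,j}\,x^{(\alpha_1+j,\alpha_2,\ldots,\alpha_m)}
 \qquad\text{whenever }\alpha_1+j\leqslant2k .
\end{equation}
In particular, \eqref{eq:integrate} applies with \(j=k+1\) if
\(\alpha_1\leqslant1\), and with \(j=k+2\) if \(\alpha_1=0\).

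\subsection{Witt algebras}

The algebra \(W(m;\uln)=\bigoplus_i\OO\partial_i\), where \(m\geqslant1\), is
graded by \(\deg x^{(\alpha)}\partial_i=|\alpha|-1\).

\begin{proposition}\label{prop:W}
The element \(\partial_1\) is stably ample in \(G=W(m;\uln)\).
\end{proposition}

\begin{proof}
Let \(\ft\) have basis \(x_1\partial_1,\ldots,x_m\partial_m\), with dual basis
\(\epsilon_1,\ldots,\epsilon_m\).  The weights of \(G_{-1}\) are the
\(-\epsilon_i\), and those of \(G_0\) are the \(\epsilon_a-\epsilon_b\).  The
top component is spanned by the \(x^{(\tau)}\partial_j\).  The weight of
\(x^{(\tau)}\partial_j\) has value \(-2\) on \(x_j\partial_j\), whereas the
weights of \(G_0\) have values \(0,\pm1\) there.  Since \(p>3\), the subalgebra
\(\ft\) is separating.

The derivation \(D=\ad\partial_1\) differentiates the coefficients.  Hence
\(D^{2k+1}=0\), and \eqref{eq:integrate} gives \(\ft\subseteq D^{k+1}G\) and
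\(G_{-1}\subseteq D^{k+2}G\).  Apply Proposition~\ref{prop:test} with
\(U=D^kG\).
\end{proof}

\subsection{Special algebras}

For \(m\geqslant3\), the graded subalgebra \(S(m;\uln)^{(1)}\) of \(W(m;\uln)\)
is spanned by the fields
\[
 D_{ij}(f)=\partial_j(f)\partial_i-\partial_i(f)\partial_j
 \qquad(i\neq j,\ f\in\OO).
\]

\begin{proposition}\label{prop:S}
The element \(\partial_1\) is stably ample in \(G=S(m;\uln)^{(1)}\).
\end{proposition}

\begin{proof}
Let \(\ft\) be spanned by the elements
\(D_{ij}(x_ix_j)=x_i\partial_i-x_j\partial_j\).  Two combinations of the
\(\epsilon_i\) agree on \(\ft\) exactly when their coefficient vectors differ by
a constant vector.  In particular, (T1) holds.  The top component is spanned by
the \(D_{ij}(x^{(\tau)})\), of weights \(-\epsilon_i-\epsilon_j\).  The
coefficient vector of \(\epsilon_i+\epsilon_j\) has exactly two distinct
entries, while that of a weight \(\epsilon_a-\epsilon_b\) of \(G_0\) has one or
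three.  This proves (T2).

For \(D=\ad\partial_1\) we have \(D(D_{ij}(f))=D_{ij}(\partial_1f)\).  Thus
\eqref{eq:integrate} gives \(\ft\subseteq D^{k+1}G\).  Given \(j\), choose
\(i\notin\{1,j\}\).  Then \(\partial_j=D_{ji}(x_i)\) lies in \(D^{k+2}G\).
Proposition~\ref{prop:test} again applies with \(U=D^kG\).
\end{proof}

\subsection{Hamiltonian algebras}

Let \(m=2r\geqslant2\), and put \(i'=i+r\) for \(1\leqslant i\leqslant r\).  We
realise \(H(2r;\uln)^{(2)}\) in \(\OO/\K\) as the span of the monomials
\(x^{(\alpha)}\) with \(\alpha\neq0,\tau\).  The degree of \(x^{(\alpha)}\) is
\(|\alpha|-2\), and the bracket is
\begin{equation}\label{eq:poisson}
 \{f,g\}=\sum_{i=1}^r
 \bigl(\partial_i(f)\partial_{i'}(g)-\partial_{i'}(f)\partial_i(g)\bigr).
\end{equation}
After permuting the variables and changing signs, we may assume that \(n_1\) is
the largest of the \(n_i\).

\begin{proposition}\label{prop:H}
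The element \(y=-x_{1'}\) is stably ample in \(G=H(2r;\uln)^{(2)}\).
\end{proposition}

\begin{proof}
Let \(\ft\) have basis \(x_ix_{i'}\), \(1\leqslant i\leqslant r\), with dual
basis \(\epsilon_i\).  The weights of \(G_{-1}\) are the \(\pm\epsilon_i\), each
with multiplicity one.  The top component is spanned by the
\(\partial_jx^{(\tau)}\) and has the same weights.  The weights of \(G_0\) are
\(0\), \(\pm2\epsilon_i\) and \(\pm\epsilon_i\pm\epsilon_j\) for \(i\neq j\).
Since \(p>3\), the subalgebra \(\ft\) is separating.

Here \(D=\ad y=\partial_1\).  By \eqref{eq:integrate}, we have
\(\ft\subseteq D^{k+1}G\) and \(x_j\in D^{k+2}G\) for \(j\neq1\); none of the
preimages involved is \(x^{(\tau)}\).  Only the element \(x_1\) of \(G_{-1}\)
requires attention.

\smallskip\noindent\textbf{The case \(k\geqslant3\).}
Formula \eqref{eq:integrate} also gives \(x_1\in D^{k+2}G\).  Thus
Proposition~\ref{prop:test} applies with \(U=D^kG\).

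In the remaining cases \(k=2\), so \(p=5\) and every \(n_i\) equals \(1\).

\smallskip\noindent\textbf{The case \(k=2\) and \(r\geqslant2\).}
Let \(U=D^2G+\K x_1^{(3)}\).  Since \(D^2x_1^{(3)}=x_1\), it is enough to show
that \(U\) is isotropic.  Let \(B\) be a \(2\)-cocycle with \(B(y,G)=0\).  By
\eqref{eq:skew}, the form \(\beta(u,u')=B(u,Du')\) is symmetric.  It vanishes on
\(D^2G\) by Proposition~\ref{prop:test}(a).  For \(a\in G\), we have
\[
 \beta\bigl(D^2a,x_1^{(3)}\bigr)=B\bigl(a,D^3x_1^{(3)}\bigr)=0,
\]
because constants are zero in \(G\).  Finally,
\(x_1^{(3)}=\{x_1^{(3)}x_2,x_{2'}\}\), and both entries of this bracket commute
with \(x_1^{(2)}\).  The cocycle identity therefore gives
\[
 \beta\bigl(x_1^{(3)},x_1^{(3)}\bigr)=B\bigl(x_1^{(3)},x_1^{(2)}\bigr)=0 .
\]

\smallskip\noindent\textbf{The case \(k=2\) and \(r=1\).}
We verify \eqref{eq:ample} directly.  Write \(a=x_1\) and \(b=x_2\), and use
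ordinary powers, so that \(\OO=\K[a,b]/(a^5,b^5)\) and \(y=-b\).  Put
\(I=ab\); then \(\{I,a^ib^j\}=(j-i)a^ib^j\).  Let
\[
 u=3a^2+2a^3b+3a^4b^2,
 \qquad
 v=Du=a+a^2b+2a^3b^2 .
\]
In characteristic \(5\),
\[
 \{u,v\}=v\,(a^2+4a^3b)-(2a^3+a^4b)(1+2ab+a^2b^2)=-a^3=D(a^4).
\]
In a cover \(\tG\), the difference \([\tilde u,\tilde v]-D\widetilde{a^4}\) is
thus central.  Both of its terms are eigenvectors of \(I\) with eigenvalue
\(-3\neq0\), so the difference is zero.  This is the first condition in
\eqref{eq:ample}.

Let \(A\) be the subalgebra of \(G\) generated by \(y\) and \(v\).  It contains
\(Dv\), which equals \(2I+I^2\) modulo constants.  This element acts on
\(b\K[I]\) as multiplication by \(2+2I\), and on \(a\K[I]\) as multiplication by
\(-(2+2I)\).  Since \(v\) is \(a\) times a unit of \(\K[I]\), it follows that
\(A\) contains \(a\K[I]\) and \(b\K[I]\).  In particular, \(A\) contains \(a\),
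\(b\) and \(\{a^2b,b\}=2I\), and hence \(G_{-1}\) and \(\ft\).  By
Lemma~\ref{lem:no-invariants}, no non-zero element of \(\tG^*\) is annihilated
by both \(y\) and \(v\).  This is the second condition in \eqref{eq:ample}.
\end{proof}

\subsection{Contact algebras}

Let \(m=2r+1\geqslant3\).  We identify \(K(m;\uln)\) with \(\OO\), under the
bracket
\[
 [f,g]=\Delta(f)\partial_m(g)-\Delta(g)\partial_m(f)+\{f,g\},
 \qquad
 \Delta=2-\sum_{i=1}^{2r}x_i\partial_i,
\]
where \(\{f,g\}\) is given by \eqref{eq:poisson}.  The degree of
\(x^{(\alpha)}\) is \(|\alpha|+\alpha_m-2\), and \(\ad x_m\) multiplies a
homogeneous element by its degree.  The derived algebra is the whole of \(\OO\)
if \(p\nmid2r+4\).  Otherwise it is spanned by the monomials other than
\(x^{(\tau)}\).

\begin{proposition}\label{prop:K}
The element \(y=\frac12\) of degree \(-2\) is stably ample in
\(G=K(m;\uln)^{(1)}\).
\end{proposition}

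\begin{proof}
The component \(G_{-1}\) has basis \(x_1,\ldots,x_{2r}\) and generates \(G_-\).
Let \(\ft\) be spanned by \(x_m\) and the \(x_ix_{i'}\).  The elements
\(x_ix_{i'}\) act as in the Hamiltonian case, which gives (T1).  If
\(p\nmid2r+4\), then \(x_m\) acts on \(G_s=\K x^{(\tau)}\) by \(-(2r+4)\neq0\)
and on \(G_0\) by zero.  If \(p\mid2r+4\), then \(G_s\) is spanned by the
\(\partial_jx^{(\tau)}\) with \(j\leqslant2r\).  On the span of the
\(x_ix_{i'}\), the weights of \(G_s\) and \(G_0\) are then those listed in the
proof of Proposition~\ref{prop:H}.  So (T2) holds in both cases.

We have \(D=\ad y=\partial_m\).  Define \(k\) by \(p^{n_m}=2k+1\), and use
\eqref{eq:integrate} with \(x_m\) in place of \(x_1\).  It gives
\(\ft\subseteq D^{k+1}G\) and \(G_{-1}\subseteq D^{k+2}G\), with preimages
different from \(x^{(\tau)}\).  Proposition~\ref{prop:test} completes the proof.
\end{proof}

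\section{The Melikian algebras}\label{sec:melikian}

Let \(p=5\).  The Melikian algebra is the simple Lie algebra
\[
 M(2;\uln)=W(2;\uln)\oplus\OO(2;\uln)\oplus\overline W(2;\uln)
\]
of \cite[Section~4.3]{StradeI}, where the bar marks a second copy of
\(W(2;\uln)\).  The elements \(x^{(\alpha)}\partial_i\), \(x^{(\alpha)}\) and
\(x^{(\alpha)}\bar\partial_i\) have degrees \(3|\alpha|-3\), \(3|\alpha|-2\) and
\(3|\alpha|-1\), respectively.  The first summand is a subalgebra, and it acts
on the others by
\begin{equation}\label{eq:melikian}
 [E,f]=E(f)-2\diver(E)f,
 \qquad
 [E,\overline F]=\overline{[E,F]}+2\diver(E)\overline F .
\end{equation}
The only further brackets we need are \([\bar\partial_1,\bar\partial_2]=1\) and
\([1,\bar\partial_i]=\partial_i\).

\begin{proposition}\label{prop:M}
The element \(\partial_1\) of degree \(-3\) is stably ample in \(G=M(2;\uln)\).
\end{proposition}

\begin{proof}
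The last two brackets show that \(G_{-1}\), which has basis
\(\bar\partial_1,\bar\partial_2\), generates \(G_-\).  Let \(\ft\) have basis
\(x_1\partial_1,x_2\partial_2\), and record a weight by its values on this
basis.  By \eqref{eq:melikian}, the weights of \(G_{-1}\) are \((1,2)\) and
\((2,1)\).  The top component is spanned by the \(x^{(\tau)}\bar\partial_j\),
of weights \((0,1)\) and \((1,0)\).  The weights of
\(G_0\simeq\mathfrak{gl}_2\) are \((0,0)\) and \(\pm(1,-1)\).  Thus \(\ft\) is
separating.

Since \(\diver(\partial_1)=0\), the derivation \(D=\ad\partial_1\)
differentiates the coefficients in all three summands.  With
\(5^{n_1}=2k+1\), we have \(D^{2k+1}=0\), and \eqref{eq:integrate} gives
\(\ft\subseteq D^{k+1}G\) and \(G_{-1}\subseteq D^{k+2}G\).  The assertion
follows from Proposition~\ref{prop:test}.
\end{proof}

\section{Filtered Cartan-type algebras and the main theorem}
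\label{sec:filtered}

We require the Block--Wilson--Strade--Premet classification, together with the
description of the associated graded algebras.  See
\cite[Sections~3 and~4]{PS}, \cite[Chapters~4 and~6]{StradeI} and
\cite{StradeIII}.  For \(X=S,H\), let \(CX(m;\uln)\) be the sum of the full
algebra \(X(m;\uln)\) and the line spanned by \(\sum_ix_i\partial_i\).  For
\(X=W,K\), let \(CX(m;\uln)=X(m;\uln)\).

\begin{theorem}\label{thm:classification}
Let \(L\) be a non-classical simple Lie algebra over \(\K\), where \(p>3\).
Then either \(p=5\) and \(L\) is a Melikian algebra, or \(L\) has a finite Lie
filtration for which there are inclusions of graded algebras
\[
 X(m;\uln)^{(2)}\subseteq\gr L\subseteq CX(m;\uln),
 \qquad X\in\{W,S,H,K\}.
\]
\end{theorem}

Here \(G=X(m;\uln)^{(2)}\) is one of the simple algebras of
Section~\ref{sec:cartan}.  Its codimension in \(X(m;\uln)\) is \(0\), \(m\),
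\(m+1\) and at most \(1\) in types \(W\), \(S\), \(H\) and \(K\), respectively.
If \(s\) is the top degree of \(G\), then that of \(X(m;\uln)\) is \(s\) in
types \(W\) and \(S\), and at most \(s+1\) in types \(H\) and \(K\)
\cite[Section~4.2]{StradeI}.

\begin{proposition}\label{prop:ample-value}
Let \(L\) be a non-classical simple Lie algebra over \(\K\).  Every Lie
polynomial \(w\) which is not an identity of \(L\) has an ample value in \(L\).
\end{proposition}

\begin{proof}
In the Melikian case, take \(G=L\) and use the filtration defined by the
grading.  Otherwise take the filtration and the algebra \(G\) just described.

We check the hypotheses of Proposition~\ref{prop:degeneration}.  The derived
series of \(\gr L\) terminates in \(G\), the two algebras have the same lowest
component \(G_{-\mu}\), and \(L_{(s+2)}=0\).  If \(\gr L\neq G\), then
\(m\geqslant2\) and
\[
 (\dim L-\dim G)^2\leqslant(m+2)^2<5^m-2\leqslant\dim G .
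\]
Let \(\tG\) be the cover given by that proposition.  Let \(\Omega\) be the set
of elements of \(G_{-\mu}\) which act as ample derivations on \(\tG\).  It is
open by Lemma~\ref{lem:open}.  It is non-empty by
Propositions~\ref{prop:W}--\ref{prop:K} and~\ref{prop:M}.

For \(a\in L^\nu\) and \(x\in L\), the Leibniz rule gives
\begin{equation}\label{eq:differential}
 dw_a\bigl([x,a_1],\ldots,[x,a_\nu]\bigr)=[x,w(a)].
\end{equation}
Hence the values of \(w\) span a non-zero ideal, which must be \(L\).  Choose
\(a\) with \(w(a)\notin L_{(-\mu+1)}\), and consider the polynomial map
\[
 \bar w\colon L^\nu\longrightarrow L/L_{(-\mu+1)}=G_{-\mu}
\]
induced by \(w\).  By \eqref{eq:differential}, the image of \(d\bar w_a\)
contains \([G_0,\bar w(a)]\).

In contact type, \(G_{-\mu}\) is a line on which \(G_0\) acts non-trivially.  In
the other types it is the natural module, or its dual, for
\(G_0\simeq\mathfrak{gl}_m\), \(\mathfrak{sl}_m\), \(\mathfrak{sp}_{2r}\) or
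\(\mathfrak{gl}_2\).  In each case \([G_0,\xi]=G_{-\mu}\) for every non-zero
\(\xi\in G_{-\mu}\).  Therefore \(d\bar w_a\) is surjective, and \(\bar w\) is
dominant.  Its image meets \(\Omega\), and
Proposition~\ref{prop:degeneration} shows that a corresponding value of \(w\)
is ample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Non-classical simple algebras occur only in positive characteristic.  For (i),
apply Proposition~\ref{prop:ample-value} to the highest homogeneous component
of \(w\) which is not an identity of \(L\), and then use
Proposition~\ref{prop:three}.  Part (ii) is Theorem~\ref{thm:classical}.  The
polynomial \(\omega_p\) has width at least three on \(W(1;n)\) by
Proposition~\ref{prop:lower}, and at most three by (i).  This gives (iii).
\end{proof}

The argument also covers powers, as in Waring's original question.

\begin{corollary}
In a restricted non-classical simple Lie algebra \(L\) over \(\K\), every
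element has the form \(a^{[p]}+b^{[p]}+c^{[p]}\) with \(a,b,c\in L\).
\end{corollary}

\begin{proof}
Since \(L\) has trivial centre, the \(p\)-map is the homogeneous polynomial map
of degree \(p\) determined by \(\ad(a^{[p]})=(\ad a)^p\).  It is non-zero by
Engel's theorem.  The same formula shows that it commutes with the
\(\K[\eps]\)-linear automorphisms of \(L\otimes\K[\eps]/(\eps^3)\).  It
therefore satisfies \eqref{eq:equivariance} and \eqref{eq:differential}.  These
are the only properties of a non-zero homogeneous word map used in
Propositions~\ref{prop:three} and~\ref{prop:ample-value}.
\end{proof}

\end{document}
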